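# The sharp dynamical Hardy principle for Jacobi operators with time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a solution of a discrete Schrödinger equation with an arbitrary bounded, complex, time-dependent potential can decay at two times. The threshold is exactly that of the free equation, and decay is needed only on a half-line. We also settle the endpoint: a solution has critical decay at both times if and only if it vanishes on a half-line at one specific intermediate time. The results hold for general bounded Jacobi operators, on $\mathbb Z^d$ and on homogeneous trees. They apply to the discrete nonlinear Schrödinger equation and to the Toda lattice.

## 1. Introduction

### 1.1. Known results

Let $Hf(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n)$ with $a>0$ and $b$ real. Alvarez-Romero and Teschl [AT1] proved that an $\ell^2$ solution of $i\partial_tu=Hu$ vanishes if, for some $\epsilon>0$,

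$$|u(t,n)|\le C\Big(\frac{e}{(4+\epsilon)n}\Big)^n,\qquad n\ge1,\quad t\in\{0,1\}.\tag{1.1}$$

They assume that $n(2a(n)-1)$ and $nb(n)$ are summable over $\mathbb Z$, and that $\sum_{n\ge N}(|2a(n)-1|+|b(n)|)\le CN^{-2(1+\delta)N}$. To my knowledge, the strongest related results are the following.

* **Free equation.** Jaming, Lyubarskii, Malinnikova and Perfekt [JLMP] proved the endpoint theorem for $\partial_tu=i\Delta u$ on $\mathbb Z$; see also [FB]. If $|u(0,n)|+|u(1,n)|\le C2^{-|n|}/|n|!$ for all $n$, then $u(\frac12,\cdot)$ is a multiple of $\delta_0$. Fernández-Bertolin and Jaming [FJ] proved the analogue on homogeneous trees.

* **Time-independent coefficients.** Lyubarskii and Malinnikova [LM] treat bounded banded operators. They assume two-sided decay, lose an $\epsilon$ as in (1.1), and express the threshold through a uniform lower bound for the outer diagonals. On $\mathbb Z^d$ they need a commutativity assumption, or self-adjointness and decay in the transverse variables.

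* **Bounded time-dependent potentials.** On $\mathbb Z$, the two-sided condition
$$\sum_{n\in\mathbb Z}(1+|n|)^{2\gamma(1+|n|)}\big(|u(0,n)|^2+|u(1,n)|^2\big)<\infty$$
implies $u\equiv0$ for $\gamma>(3+\sqrt3)/2$ by [JLMP], and for $\gamma>1$ by Fernández-Bertolin and Vega [FV]. A corresponding result with $\gamma>1$ holds on homogeneous trees [FJ]. On $\mathbb Z^d$ the exponent in [FV] depends on $d$.

Thus for time-dependent potentials the known hypotheses are stronger than the free threshold by a superexponential factor. One-sided uniqueness was conjectured in the closing remark of [JLMP] (arXiv version), and the sharp exponent on $\mathbb Z^d$ is listed as open in [FJ].

### 1.2. New results

Consider, on $[0,T]\times\mathbb Z$,

$$i\partial_tu(t,n)=a(t,n-1)u(t,n-1)+b(t,n)u(t,n)+c(t,n)u(t,n+1).\tag{1.2}$$

We assume that $a,b,c$ are bounded, measurable and complex-valued, that each $a(\cdot,n)$ is Lipschitz and has no zeros, and that

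$$\sup_{n\ge1}\Big\|\sum_{k=0}^{n-1}\frac{\partial_ta(\cdot,k)}{a(\cdot,k)}\Big\|_{L^\infty(0,T)}<\infty.\tag{1.3}$$

Condition (1.3) is automatic if $a$ does not depend on $t$. We assume no self-adjointness, no limits at infinity, and no uniform lower bound on $|a|$. Put

$$p_n=\prod_{k=0}^{n-1}|a(0,k)|,\qquad n\ge0.$$

Throughout, a *solution* is a bounded function that is absolutely continuous in $t$ at each site and satisfies the equation for almost every $t$. This includes solutions in $C^1([0,T],\ell^2)$. By Gronwall's inequality in the supremum norm, a solution that vanishes at one time vanishes identically.

**Theorem 1.** *Let $u$ be a solution of (1.2). For $r_0,r_1>0$ and $K\in\mathbb R$, consider the condition that, for some $C$,*

$$|u(0,n)|\le Cn^Kp_n\frac{r_0^n}{n!},\qquad |u(T,n)|\le Cn^Kp_n\frac{r_1^n}{n!}\qquad(n\ge1).\tag{1.4}$$

**(a)** *If $r_0+r_1<T$, then (1.4) implies $u\equiv0$.*

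**(b)** *If $r_0+r_1=T$, then (1.4) holds if and only if $u(r_0,n)=0$ for all $n>K$. In that case, if $u\not\equiv0$ and $m$ is the largest integer with $u(r_0,m)\ne0$, then*

$$0<\limsup_{n\to+\infty}\frac{n!\,|u(t,n)|}{n^mp_n|t-r_0|^n}<\infty\qquad\text{for every }t\ne r_0.\tag{1.5}$$

**(c)** *Let $R(t)=\limsup_{n\to+\infty}(n!\,|u(t,n)|/p_n)^{1/n}$. If $u\not\equiv0$ and $R(0)<\infty$, then $R$ is finite and $R(t)^2-t^2$ is convex on $[0,T]$.*

By (b), applied to the solution with $u(r_0,\cdot)=\delta_0$, the threshold in (a) is sharp for *every* admissible choice of coefficients. In the setting of [AT1] we obtain the following.

**Corollary 2.** *Let $u$ solve $i\partial_tu=Hu$ on $[0,1]$, where $a>0$ is bounded and $b$ is any bounded potential, possibly complex and time-dependent.*

1. *If $a(n)\to\frac12$ as $n\to+\infty$, then (1.1) with $\epsilon>0$ implies $u\equiv0$.*
2. *If $\sum_{n\ge0}|2a(n)-1|<\infty$, then (1.1) holds with $\epsilon=0$ if and only if $u(\frac12,n)=0$ for all $n\ge1$. If such a solution also satisfies $|u(1,n)|=O\big(n^{-k}(e/4n)^n\big)$ for every $k$, then $u\equiv0$.*

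Next let $G$ be either $\mathbb Z^d$, with $o=0$ and $|x|=\max_i|x_i|$, or a homogeneous tree, with root $o$ and $|x|=\operatorname{dist}(x,o)$. Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ and consider

$$\partial_tu=\omega\Delta u+V(t,x)u\quad\text{on }[0,T]\times G,\qquad|\omega|=1,\tag{1.6}$$

where $V$ is bounded, measurable and complex-valued. This covers both the Schrödinger and the heat equation.

**Theorem 3.** *Let $u$ be a solution of (1.6) and let $r_0,r_1>0$.*

**(a)** *Consider the bounds*
$$|u(0,x)|\le C\frac{r_0^{|x|}}{|x|!},\qquad|u(T,x)|\le C\frac{r_1^{|x|}}{|x|!}\qquad(x\in G).$$
*If $r_0+r_1<T$, they imply $u\equiv0$. If $r_0+r_1=T$, they hold for some $C$ if and only if $u(r_0,\cdot)$ is a multiple of $\delta_o$.*

**(b)** *For $G=\mathbb Z^d$ and $K\in\mathbb R$, consider the half-space bounds*
$$|u(0,n,y)|\le Cn^K\frac{r_0^n}{n!},\qquad|u(T,n,y)|\le Cn^K\frac{r_1^n}{n!}\qquad(n\ge1,\ y\in\mathbb Z^{d-1}).$$
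*If $r_0+r_1<T$, they imply $u\equiv0$. If $r_0+r_1=T$, they hold for some $C$ if and only if $u(r_0,n,y)=0$ whenever $n>K$.*

So the free endpoint theorems of [JLMP] and [FJ] remain true for all bounded potentials. Since $2/e<1$, the exponent $\gamma=1$ already gives uniqueness for $T=1$ on $\mathbb Z^d$, in every dimension. The continuum behaves differently: there the endpoint $L^2$ form of Hardy's theorem fails for suitable bounded potentials [EKPV, Theorem 2].

### 1.3. Method

We use logarithmic convexity. The method goes back to Agmon and Nirenberg [AN]. It was developed for Hardy's principle, including the change of time variable used below, in [EKPV] and [CEKPV], and it was applied on lattices in [JLMP] and [FV].

The main new ingredient is the norm

$$\sum_{n\ge0}(n!)^2q(t)^{-n-1/2}\|v_n(t)\|^2,\qquad q\text{ a monic quadratic polynomial}.$$

For the model system $v_n'=v_{n-1}$, the commutator terms associated with this norm cancel exactly. For $q=(t-t_*)^2+\varepsilon$, the error caused by the potential stays bounded as $\varepsilon\to0$, while the weight at $t_*$ blows up. This gives the endpoint. A second parameter in the weight is used to show that the norm is finite at intermediate times.

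## 2. Chains

Let $I=[0,T]$ and let $\mathcal H$ be a complex Hilbert space. A *chain* is a family $(v_n)_{n\ge-1}$ of Lipschitz maps $I\to\mathcal H$ such that, for some constants $L$ and $M$,

$$\|v_n\|\le L\quad(n\ge-1),\qquad\|v_n'-v_{n-1}\|\le M\big(\|v_n\|+\|v_{n+1}\|\big)\ \text{ a.e.}\quad(n\ge0).\tag{2.1}$$

No equation is imposed on $v_{-1}$. We use the convention $0^0=1$.

**Lemma 4.** *Let $x_n:I\to[0,L]$, $n\ge-1$, be continuous and satisfy*

$$|x_n(t)-x_n(s)|\le\int_s^t(x_{n-1}+Mx_n+Mx_{n+1})\qquad(n\ge0,\ s<t).\tag{2.2}$$

*Suppose that $x_n(s)\le C_0r^n/n!$ for all $n\ge0$, for some $s\in I$ and $r\ge0$. Then there is $C_1$ such that*
$$x_n(t)\le C_1\frac{(r+|t-s|)^n}{n!}\qquad(n\ge0,\ t\in I).$$

*Proof.* By symmetry it suffices to treat $t\ge s$. Put $\Lambda=1+M(1+r+T)$, $z_{-1}=L$, and
$$z_n(t)=\max(C_0,L)\,e^{\Lambda(t-s)}\frac{(r+t-s)^n}{n!}\qquad(n\ge0).$$
We have $z_0\ge L$ and $z_{n+1}\le(r+T)z_n$ for $n\ge0$. Hence $z_n'\ge z_{n-1}+Mz_n+Mz_{n+1}$ for $n\ge0$. The bounded function $y=\sup_{n\ge-1}(x_n-z_n)_+$ therefore satisfies $y(t)\le(1+2M)\int_s^ty$, so $y=0$. ∎

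For a chain, $x_n=\|v_n\|$ satisfies (2.2). Define

$$R(t)=\limsup_{n\to\infty}\big(n!\,\|v_n(t)\|\big)^{1/n}.$$

By Lemma 4, if $R$ is finite at one point, then it is finite and $1$-Lipschitz on $I$.

## 3. The convexity inequality

**Lemma 5.** *Let $v$ be a chain, let $[\sigma,\tau]\subset I$, and let $q$ be a real monic quadratic polynomial with $q>R^2$ on $[\sigma,\tau]$. For integers $j\ge0$ put*

$$\Phi_j(t)=1+\sum_{n\ge0}\Big(\frac{(n+j)!}{j!}\Big)^2q(t)^{-n-1/2}\|v_n(t)\|^2.$$

*Let*
$$s(t)=\int_\sigma^t\frac{dt'}{q(t')},\qquad\theta(t)=\frac{s(t)}{s(\tau)},\qquad\mu=M(1+q^{1/2})+Lq^{-1/4}.$$
*Then*

$$\Phi_j(t)\le e^E\,\Phi_j(\sigma)^{1-\theta(t)}\,\Phi_j(\tau)^{\theta(t)}\qquad(\sigma\le t\le\tau),\tag{3.1}$$

*where*

$$E=\int_\sigma^\tau\Big(2\mu(t)+\min\{s(t),\,s(\tau)-s(t)\}\,q(t)\mu(t)^2\Big)dt.\tag{3.2}$$

*In particular, $E$ does not depend on $j$.*

*Proof.* **Step 1: convergence.** Given $t_0\in[\sigma,\tau]$, choose $r$ with $R(t_0)<r<q(t_0)^{1/2}$. Lemma 4 gives $n!\|v_n(t)\|\le C(r+|t-t_0|)^n$. By compactness, there are $\kappa<1$ and $C$ such that
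$$n!\,\|v_n(t)\|\le C\kappa^nq(t)^{n/2}\qquad(n\ge0,\ \sigma\le t\le\tau).$$

Fix $j$ and set
$$w_n=\frac{(n+j)!}{j!}\,q^{-n/2-1/4},\qquad f_n=w_nv_n\qquad(n\ge0).$$
Then $\Phi:=\Phi_j=1+\|f\|^2$, with the norm of $\ell^2(\mathbb N_0;\mathcal H)$. By the last bound and (2.1), both $\|f_n\|$ and $\|f_n'\|$ decay exponentially in $n$, uniformly in $t$. The operators below are banded and have polynomially growing entries. Hence all rearrangements and termwise differentiations are justified, and the quadratic forms in $f$ that we differentiate are Lipschitz in $t$.

**Step 2: the commutator identity.** Put $\beta_0=0$ and $\beta_n=n+j$ for $n\ge1$. Define
$$(Nf)_n=(n+\tfrac12)f_n,\qquad(Bf)_n=\beta_nf_{n-1},\qquad(B^*f)_n=\beta_{n+1}f_{n+1},$$
where $(Bf)_0=0$. Let $X=\frac12(B+B^*)$ and $Y=\frac12(B-B^*)$. Then

$$f'=Sf+Af+g,\qquad S=-\frac{q'}{2q}N+q^{-1/2}X,\qquad A=q^{-1/2}Y,$$

where $g_0=w_0v_0'$ and $g_n=w_n(v_n'-v_{n-1})$ for $n\ge1$. The operator $S$ is symmetric and $A$ is antisymmetric. Since $w_0=q^{-1/4}$ and $w_n\le q^{1/2}w_{n+1}$, (2.1) gives

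$$\|g\|\le M(1+q^{1/2})\|f\|+Lq^{-1/4}\le\mu\,\Phi^{1/2}.\tag{3.3}$$

From $[N,B]=B$ and $[N,B^*]=-B^*$ we get $[N,Y]=X$. Also
$$[X,Y]=\tfrac12[B^*,B]=\tfrac12\operatorname{diag}(\beta_{n+1}^2-\beta_n^2).$$
Since $qS=-\frac12q'N+q^{1/2}X$ and $q''=2$,
$$(qS)'=-N+\frac{q'}{2q^{1/2}}X,\qquad[qS,A]=-\frac{q'}{2q^{1/2}}X+[X,Y].$$
Adding these gives

$$(qS)'+[qS,A]=\tfrac12\operatorname{diag}\big(\beta_{n+1}^2-\beta_n^2-2n-1\big)\ge0.\tag{3.4}$$

Indeed, the diagonal entries of this operator are $j+j^2/2$ for $n=0$ and $j$ for $n\ge1$.

**Step 3: the differential inequality.** Let $D=\langle Sf,f\rangle$. Then $\Phi'=2D+2\operatorname{Re}\langle g,f\rangle$. By (3.4),

$$\begin{aligned}(qD)'&=\big\langle\big((qS)'+[qS,A]\big)f,f\big\rangle+2q\|Sf\|^2+2q\operatorname{Re}\langle Sf,g\rangle\\&\ge2q\|Sf+\tfrac12g\|^2-\tfrac12q\|g\|^2.\end{aligned}$$

By the Cauchy–Schwarz inequality,
$$D\Phi'\le2\big(D+\tfrac12\operatorname{Re}\langle g,f\rangle\big)^2\le2\|Sf+\tfrac12g\|^2\,\Phi.$$
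Put $F=2qD/\Phi$. These two inequalities and (3.3) yield

$$F'\ge-\frac{q\|g\|^2}{\Phi}\ge-q\mu^2,\qquad(\log\Phi)'=\frac Fq+\eta\quad\text{with }|\eta|\le2\mu.$$

**Step 4: integration.** Let $h(t)=\log\Phi(t)-\int_\sigma^t\eta$. In the variable $s$ we have $dh/ds=F$. Let $\Gamma$ be the Dirichlet Green function of $-d^2/ds^2$ on $[0,s(\tau)]$. It satisfies $0\le\Gamma(s,s')\le\min\{s',s(\tau)-s'\}$. Therefore

$$\begin{aligned}h(t)-(1-\theta(t))h(\sigma)-\theta(t)h(\tau)&=-\int_\sigma^\tau\Gamma\big(s(t),s(t')\big)F'(t')\,dt'\\&\le\int_\sigma^\tau\min\{s,\,s(\tau)-s\}\,q\mu^2\,dt'.\end{aligned}$$

Replacing $h$ by $\log\Phi$ adds $(1-\theta(t))\int_\sigma^t\eta-\theta(t)\int_t^\tau\eta$ to the left side. This is at most $\int_\sigma^\tau2\mu$, and (3.1) follows. ∎

The constant $E$ stays bounded when $q$ degenerates to a square.

**Lemma 6.** *Let $t_*\in I$, $0<\varepsilon\le1$ and $q(t)=(t-t_*)^2+\varepsilon$. For every $[\sigma,\tau]\subset I$, the quantity (3.2) is at most a constant $E_0=E_0(L,M,T)$.*

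*Proof.* Use $s(\tau)-s(t)$ if $t\ge t_*$, and $s(t)$ if $t\le t_*$. This gives
$$\min\{s(t),s(\tau)-s(t)\}\le\int_{|t-t_*|}^\infty\frac{d\xi}{\xi^2+\varepsilon}\le\frac2{|t-t_*|+\sqrt\varepsilon}\le\frac2{q(t)^{1/2}}.$$
Since $q\le T^2+1$, we have $\mu\le Cq^{-1/4}$ with $C=C(L,M,T)$. Hence
$$E\le\int_0^T\big(2C|t-t_*|^{-1/2}+2C^2\big)\,dt\le8C\sqrt T+2C^2T.\qquad∎$$

## 4. Decay at intermediate times

Lemma 5 assumes $q>R^2$ on the whole interval. We now deduce this from information at the two ends.

**Proposition 7.** *Let $v$ be a chain and let $Q$ be a real monic quadratic polynomial with $Q\ge0$ on $I$. If $R^2\le Q$ at $t=0$ and $t=T$, then $R^2\le Q$ on $I$.*

*Proof.* The function $R$ is finite and continuous. For $\varepsilon>0$ put
$$\varphi(\varepsilon)=\max_{t\in I}\frac{R(t)}{\sqrt{Q(t)+\varepsilon}},\qquad\psi(\varepsilon)=\max_{t\in\{0,T\}}\frac{R(t)}{\sqrt{Q(t)+\varepsilon}}.$$
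Both functions are continuous on $(0,\infty)$, and $\psi<1$. We claim that

$$\varphi(\varepsilon)<1\quad\Longrightarrow\quad\varphi(\varepsilon)\le\psi(\varepsilon).\tag{4.1}$$

Suppose $\varphi(\varepsilon)<1$. Then Lemma 5 applies on $I$ with $q=Q+\varepsilon$. Fix $\kappa,\lambda$ with $\psi(\varepsilon)<\kappa<\lambda<1$. In what follows, constants are independent of $n$, $j$ and $t$.

For $t\in\{0,T\}$ we have $n!\|v_n(t)\|\le C\kappa^nq(t)^{n/2}$, and so
$$\Phi_j(t)^{1/2}\le1+C\sum_{n\ge0}\binom{n+j}{j}\kappa^n\le C'(1-\kappa)^{-j}.$$
Because $E$ does not depend on $j$, (3.1) gives $\Phi_j(t)^{1/2}\le C(1-\kappa)^{-j}$ for all $t\in I$. In particular,
$$\binom{n+j}{j}\,n!\,\|v_n(t)\|\,q(t)^{-n/2}\le C(1-\kappa)^{-j}\qquad(n,j\ge0).$$

Multiply by $(1-\lambda)^j$ and sum over $j$. The right side has a finite sum, and $\sum_j\binom{n+j}j(1-\lambda)^j=\lambda^{-n-1}$. We obtain $n!\|v_n(t)\|\le C\lambda^nq(t)^{n/2}$, so $\varphi(\varepsilon)\le\lambda$. Letting $\lambda\downarrow\psi(\varepsilon)$ proves (4.1).

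By (4.1), the set $\{\varphi<1\}$ equals $\{\varphi\le\psi\}$, so it is both open and closed in $(0,\infty)$. It contains all large $\varepsilon$, hence all $\varepsilon>0$. Thus $R^2<Q+\varepsilon$ on $I$ for every $\varepsilon>0$. ∎

## 5. The endpoint

**Proposition 8.** *Let $v$ be a chain and let $0<t_*<T$. Suppose that*
$$\sum_{n\ge0}\frac{(n!)^2\|v_n(t)\|^2}{|t-t_*|^{2n}}<\infty\qquad\text{for }t=0\text{ and }t=T.$$
*Then $v_n(t_*)=0$ for all $n\ge0$.*

*Proof.* We have $R(t)\le|t-t_*|$ at $t=0$ and $t=T$, hence on all of $I$ by Proposition 7. So Lemma 5 applies on $I$ with $j=0$ and $q=(t-t_*)^2+\varepsilon$, for every $\varepsilon\in(0,1]$.

By hypothesis, $\Phi_0(0)$ and $\Phi_0(T)$ are bounded independently of $\varepsilon$. By Lemma 6 and (3.1), so is $\Phi_0(t_*)$. That is,
$$\sum_{n\ge0}(n!)^2\,\varepsilon^{-n-1/2}\,\|v_n(t_*)\|^2\le C\qquad(0<\varepsilon\le1).$$
Let $\varepsilon\to0$. ∎

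**Proposition 9.** *Let $v$ be a chain with $v_0(t_*)\ne0$ and $v_n(t_*)=0$ for $n\ge1$. Then for every $\tau\in I\setminus\{t_*\}$,*
$$0<\limsup_{n\to\infty}\frac{n!\,\|v_n(\tau)\|}{|\tau-t_*|^n}<\infty.$$

*Proof.* The family $(-1)^nv_n(T-t)$ is also a chain, so we may assume $\tau>t_*$. For $t>t_*$ write $\xi=t-t_*$ and $y_n(t)=n!\|v_n(t)\|/\xi^n$. Lemma 4 with $r=0$ shows that $y_n(t)$ is bounded uniformly in $n$ and $t$. This proves the upper bound, and also that $R(t)\le\xi$.

By (2.1), there is now a constant $C$ with $\|v_0'\|\le C$ and $\|v_n'-v_{n-1}\|\le C\xi^n/n!$ for $n\ge1$. Induction on $n$ gives
$$\Big\|v_n(t)-\frac{\xi^n}{n!}v_0(t_*)\Big\|\le C\frac{\xi^{n+1}}{n!}\qquad(n\ge0).$$
The induction step uses $\int_0^\xi\big(\frac{x^n}{(n-1)!}+\frac{x^n}{n!}\big)dx=\frac{\xi^{n+1}}{n!}$. We can therefore fix $t_*<\sigma<t_1<\tau$ such that $y_n(t_1)\ge\frac12\|v_0(t_*)\|$ for all $n$.

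Apply Lemmas 5 and 6 on $[\sigma,\tau]$ with $j=0$ and $q=\xi^2+\varepsilon$:

$$\varepsilon\Phi_0(t_1)\le e^{E_0}\big(\varepsilon\Phi_0(\sigma)\big)^{1-\theta}\big(\varepsilon\Phi_0(\tau)\big)^{\theta},\qquad\theta=\theta(t_1).\tag{5.1}$$

Since $\sigma>t_*$, the exponent $\theta$ tends to a limit in $(0,1)$ as $\varepsilon\to0$. With $\rho=\xi^2/(\xi^2+\varepsilon)$ we have
$$\varepsilon\Phi_0(t)=\varepsilon+q(t)^{1/2}(1-\rho)\sum_{n\ge0}\rho^ny_n(t)^2.$$
So, as $\varepsilon\to0$, the quantity $\varepsilon\Phi_0(\sigma)$ stays bounded and $\varepsilon\Phi_0(t_1)$ stays bounded away from zero. If $y_n(\tau)\to0$, then $\varepsilon\Phi_0(\tau)\to0$, which contradicts (5.1). ∎

Call $(v_n)_{n\in\mathbb Z}$ a *full chain* if $(v_{n+l})_{n\ge-1}$ is a chain for every $l\in\mathbb Z$, with constants that may depend on $l$. Call it *nonvanishing* if there is no time at which all the $v_n$ vanish.

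**Theorem 10.** *Let $v$ be a nonvanishing full chain.*

**(i)** *Suppose that $\|v_n(0)\|=O(n^Kr_0^n/n!)$ and $\|v_n(T)\|=O(n^Kr_1^n/n!)$ as $n\to+\infty$, where $r_0,r_1>0$. Then $r_0+r_1\ge T$.*

**(ii)** *If moreover $r_0+r_1=T$, then $m=\max\{n:v_n(r_0)\ne0\}$ exists, $m\le K$, and*
$$0<\limsup_{n\to+\infty}\frac{n!\,\|v_n(t)\|}{n^m|t-r_0|^n}<\infty\qquad(t\ne r_0).\tag{5.2}$$

**(iii)** *If $R(0)<\infty$, then $R(t)^2-t^2$ is finite and convex on $I$.*

*Proof.* We begin with (ii). Choose an integer $l\ge K+1$. For $t\in\{0,T\}$,
$$n!\,\|v_{n+l}(t)\|\,|t-r_0|^{-n}=O(n^{K-l}),$$
which is square summable. Proposition 8, applied to $(v_{n+l})$, gives $v_n(r_0)=0$ for $n\ge l$. As $v$ is nonvanishing, $m$ exists. Proposition 9, applied to $(v_{n+m})$, gives (5.2), because $n!/(n-m)!\sim n^m$. Comparing (5.2) at $t=0$ with the hypothesis gives $m\le K$.

For (i), suppose $r_0+r_1<T$. Choose $r_0'>r_0$ and $r_1'>r_1$ with $r_0'+r_1'=T$. The hypothesis then holds for $r_0',r_1'$ with every $K\in\mathbb R$. This contradicts the conclusion $m\le K$ of (ii).

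For (iii), $R$ is finite by Lemma 4, and (i) gives $R(0)+R(T)\ge T$. Put $\alpha=t/T$ and
$$Q(t)=(1-\alpha)R(0)^2+\alpha R(T)^2-\alpha(1-\alpha)T^2.$$
This is a monic quadratic in $t$ that equals $R^2$ at $0$ and $T$. Since $T\le R(0)+R(T)$, we have $Q(t)\ge\big((1-\alpha)R(0)-\alpha R(T)\big)^2\ge0$ on $I$. Proposition 7 gives $R^2\le Q$, which says that $R(t)^2-t^2$ lies below its chord. The same argument applies on every subinterval. ∎

For the converse statements we record a consequence of Lemma 4. Suppose that $(x_{n+m})_{n\ge-1}$ is bounded and satisfies (2.2), and that $x_n(t_*)=0$ for $n>m$. Taking $r=0$ gives, for fixed $t\ne t_*$ and $n\to+\infty$,

$$x_n(t)\le C\frac{|t-t_*|^{n-m}}{(n-m)!}=O\Big(n^m\frac{|t-t_*|^n}{n!}\Big).\tag{5.3}$$

## 6. Proofs of the main results

### Proof of Theorem 1

We may assume $u\not\equiv0$. Define $P_n(t)$ for $n\in\mathbb Z$ by $P_0=1$ and $P_{n+1}=a(\cdot,n)P_n$, and put
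$$v_n(t)=i^n\,\frac{u(t,n)}{P_n(t)}.$$
Equation (1.2) becomes

$$v_n'=v_{n-1}-\Big(ib(t,n)+\frac{P_n'}{P_n}\Big)v_n-a(t,n)c(t,n)\,v_{n+1}.\tag{6.1}$$

By (1.3), the coefficients of (6.1) are bounded for $n\ge0$. Each $a(\cdot,k)$ is Lipschitz and has no zeros, so they are bounded on every half-line $n\ge l$. Condition (1.3) also gives

$$C^{-1}p_n\le|P_n(t)|\le Cp_n,\qquad|a(t,n)|\le C|a(0,n)|\qquad(n\ge0,\ t\in I).\tag{6.2}$$

Under each hypothesis of the theorem, including the vanishing condition in (b), there is a time $s$ with $\sup_{n\ge0}|u(s,n)|/p_n<\infty$. We check that such a bound then holds uniformly in time.

For $\Lambda\ge1$ and $n\ge0$ let $W_n=\min(\Lambda,1/p_n)$. Then
$$W_{n+1}\le\max\big(1,|a(0,n)|^{-1}\big)W_n,\qquad W_n\le\max\big(1,|a(0,n)|\big)W_{n+1}.$$
By (1.2) and (6.2), the bounded function $Z(t)=\sup_{n\ge0}W_n|u(t,n)|$ satisfies
$$Z(t)\le Z(s)+C\Big|\int_s^t(1+Z)\Big|,$$
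with $C$ independent of $\Lambda$. The term $1$ accounts for $u(t,-1)$. Apply Gronwall's inequality and let $\Lambda\to\infty$. This shows that $v_n(t)$ is bounded uniformly for $n\ge0$ and $t\in I$.

Hence $v$ is a nonvanishing full chain with $\mathcal H=\mathbb C$. By (6.2), Theorem 10 gives (a), (c), the "only if" part of (b), and (1.5). The "if" part of (b) is (5.3) with $x_n=|v_n|$, $t_*=r_0$ and $m=\lfloor K\rfloor$. ∎

### Proof of Corollary 2

By Stirling's formula, $(e/n)^n\asymp n^{1/2}/n!$.

In part 1 we have $p_n^{1/n}\to\frac12$. So (1.1) implies (1.4) with $r_0=r_1=2/(4+\epsilon/2)<\frac12$, and Theorem 1(a) applies.

In part 2 we have $p_n\asymp2^{-n}$. So (1.1) with $\epsilon=0$ is equivalent to (1.4) with $r_0=r_1=K=\frac12$, and Theorem 1(b) applies. The additional decay at $t=1$ is incompatible with (1.5), so it forces $u\equiv0$. ∎

### Proof of Theorem 3

Again assume $u\not\equiv0$.

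**Part (b).** Let $\mathcal H$ be the space of functions on $\mathbb Z^{d-1}$ with finite norm $\|f\|^2=\sum_y2^{-|y|}|f(y)|^2$; for $d=1$ take $\mathcal H=\mathbb C$. The space $\ell^\infty$ embeds continuously in $\mathcal H$. The transverse Laplacian $\Delta_y$ and multiplication by bounded functions are bounded on $\mathcal H$.

The functions $v_n(t)=\omega^{-n}u(t,n,\cdot)$ satisfy
$$v_n'=v_{n-1}+\big(\omega\Delta_y-2\omega+V(t,n,\cdot)\big)v_n+\omega^2v_{n+1},$$
so they form a nonvanishing full chain. Theorem 10 gives the uniqueness statement and the "only if" statement. The functions $x_n(t)=\sup_y|u(t,n,y)|$ satisfy (2.2), so (5.3) gives the "if" statement.

**Part (a) on $\mathbb Z^d$.** For $k\ge n$ we have $r^k/k!\le e^rr^n/n!$. Hence the bounds in (a) are equivalent to the bounds in (b), with $K=0$, in all $2d$ coordinate directions. Apply (b) in each direction.

**Part (a) on a tree.** Let $k$ be the degree. Let $\mathcal H=L^2(\nu)$, where $\nu$ is the uniform probability measure on the geodesic rays $\zeta=(\zeta_0=o,\zeta_1,\dots)$. Put
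$$v_n(t)(\zeta)=\omega^{-n}u(t,\zeta_n)\quad(n\ge0),\qquad v_n=0\quad(n<0).$$
Then $\|v_n(t)\|^2$ is the mean of $|u(t,\cdot)|^2$ over the sphere $|x|=n$.

For $n\ge1$, the parent of $\zeta_n$ is $\zeta_{n-1}$, and it contributes exactly $v_{n-1}$ to $v_n'$. For $n\ge0$, the children contribute a term of norm at most $k\|v_{n+1}\|$, by Cauchy–Schwarz. The remaining term has norm at most $(k+\|V\|_\infty)\|v_n\|$.

So $v$ is a nonvanishing full chain, and Theorem 10 applies with $K=0$. For the converse, apply (5.3) with $m=0$ to $x_n(t)=\max_{|x|=n}|u(t,x)|$ and $x_{-1}=0$. ∎

## 7. Nonlinear lattices and sharpness

**Discrete NLS.** Let $u_1,u_2$ be bounded solutions of $i\partial_tu=\Delta u+F(u)$, where $F:\mathbb C\to\mathbb C$ is locally Lipschitz. Their difference solves (1.6) with $\omega=-i$ and the bounded potential $V=-i(F(u_1)-F(u_2))/(u_1-u_2)$, taken to be $0$ where $u_1=u_2$. So Theorem 3 holds for $u_1-u_2$.

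**Toda lattice.** In Flaschka's variables the equations are
$$\dot a_n=a_n(b_{n+1}-b_n),\qquad\dot b_n=2(a_n^2-a_{n-1}^2),\qquad a_n>0.$$
A two-time uniqueness theorem comparing a solution with a constant one was proved in [AT2]. We can compare any two bounded solutions.

**Corollary 11.** *Let $(a,b)$ and $(\tilde a,\tilde b)$ be bounded solutions of the Toda lattice on $[0,T]$. Put*
$$u(t,2n)=b_n-\tilde b_n,\qquad u(t,2n+1)=a_n^2-\tilde a_n^2,\qquad p_k=2^k\prod_{0\le l<k/2}a_l(0)^2.$$
*Then all conclusions of Theorem 1 hold for $u$. In particular, (1.4) with $r_0+r_1<T$ forces the two solutions to coincide.*

*Proof.* Writing $u_k=u(t,k)$, we have
$$\dot u_{2n}=-2u_{2n-1}+2u_{2n+1},$$
$$\dot u_{2n+1}=-2a_n^2u_{2n}+2(\tilde b_{n+1}-\tilde b_n)u_{2n+1}+2a_n^2u_{2n+2}.$$
This has the form (1.2), with subdiagonal coefficients alternately $-2ia_n^2$ and $-2i$. The sums in (1.3) telescope to expressions $2(b_n-b_0)$, which are bounded. ∎

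**Theorem 1(c) is optimal.** Take $a=c=1$ and $b=0$. For any $z\in\mathbb C$, the Bessel solution $u(t,n)=(-i)^nJ_n(2(t-z))$ has $R(t)=|t-z|$. So $R(t)^2-t^2$ is affine.

**Condition (1.3) cannot be dropped.** Take $a=e^{2\pi it/T}$, $c=\bar a$ and $b=0$. The operators on the right of (1.2) commute with each other and have integral zero over $[0,T]$. Hence the solution with $u(0,\cdot)=\delta_0$ has $u(T,\cdot)=\delta_0$. The substitution $u=e^{2\pi int/T}\tilde u$ turns this into an example with $a=c=1$ and $b(n)=2\pi n/T$. So the boundedness of $b$ cannot simply be dropped either.

## References

[AN] S. Agmon and L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967), 207–229.

[AT1] I. Alvarez-Romero and G. Teschl, *A dynamic uncertainty principle for Jacobi operators*, J. Math. Anal. Appl. 449 (2017), 580–588; arXiv:1608.04344.

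[AT2] I. Alvarez-Romero and G. Teschl, *On uniqueness properties of solutions of the Toda and Kac–van Moerbeke hierarchies*, arXiv:1610.08346.

[CEKPV] M. Cowling, L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, *The Hardy uncertainty principle revisited*, Indiana Univ. Math. J. 59 (2010); arXiv:1005.1543.

[EKPV] L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, *The sharp Hardy uncertainty principle for Schrödinger evolutions*, Duke Math. J. 155 (2010), 163–187; arXiv:0906.0884.

[FB] A. Fernández-Bertolin, *A discrete Hardy's uncertainty principle and discrete evolutions*, arXiv:1506.00119.

[FJ] A. Fernández-Bertolin and Ph. Jaming, *Uniqueness for solutions of the Schrödinger equation on trees*, arXiv:1706.08795.

[FV] A. Fernández-Bertolin and L. Vega, *Uniqueness properties for discrete equations and Carleman estimates*, J. Funct. Anal. 272 (2017), 4853–4869.

[JLMP] Ph. Jaming, Yu. Lyubarskii, E. Malinnikova and K.-M. Perfekt, *Uniqueness for discrete Schrödinger evolutions*, Rev. Mat. Iberoam. 34 (2018), 949–966; arXiv:1505.05398.

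[LM] Yu. Lyubarskii and E. Malinnikova, *Sharp uniqueness results for discrete evolutions*, arXiv:1702.03437.
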